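\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The magma equation in three dimensions]
{Global Existence and Scattering for the Magma Equation in Three Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the magma equation on $\R^3$ near a state of
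constant porosity. For every permeability exponent $n>0$ and every bulk
viscosity exponent $m\in\R$, we prove that small, smooth and localized
perturbations generate global solutions. The porosity stays away from zero,
and the perturbation decays and scatters to a linear wave. No symmetry of the
data is assumed and no conservation law is used. The proof rests on an exact
identity for the resonance function and on a trilinear estimate which is
uniform in the angular momenta about the vertical axis. It also gives
small-data scattering for the three-dimensional Benjamin-Bona-Mahony equation
with quadratic nonlinearity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper is concerned with the Cauchy problem for the magma equation
\begin{equation}\label{magma}
\left\{\begin{array}{l}
\pa_t\phi+\pa_z(\phi^n)-\na\cdot\big(\phi^n\na(\phi^{-m}\pa_t\phi)\big)=0,
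\ \ x\in\R^3,\ t>0,\\[2mm]
\phi|_{t=0}=\phi_0,\ \ x\in\R^3.
\end{array}\right.
\end{equation}
Here $x=(y,z)\in\R^2\times\R$, and $z$ is the vertical coordinate. The unknown
$\phi>0$ is the rescaled porosity of a partially molten rock, and $\phi\to1$
as $|x|\to\infty$. The exponents $n>0$ and $m\in\R$ describe how the
permeability and the bulk viscosity depend on the porosity. The standard model
has $m=0$ and $2\le n\le3$. The linearization at $\phi=1$ is
\[
\pa_tv+in\,\om(D)v=0,\qquad
\om(\xi)=\frac{\xi_z}{1+|\xi|^2},\qquad \xi=(\xi',\xi_z)\in\R^2\times\R.
\]

The equation degenerates when $\phi$ approaches zero. In more than one
dimension, the existence theory of \cite{ASWY} is local in time. To our
knowledge it has remained open whether solutions are global, even for small
perturbations of the constant state. Our first result settles the small-data
problem in the physical dimension.

\begin{theorem}[global existence]\label{thm.global}
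There is an integer $N$ with the following property. For any $n>0$ and
$m\in\R$ there are $\epsilon_0>0$ and $C$ such that if
\[
E_0:=\|\jb{x}^4(\phi_0-1)\|_{H^{N+1}}\le\epsilon_0,
\]
then \eqref{magma} has a unique positive solution
$\phi\in C^1([0,\infty);1+H^N)$. For all $t\ge0$ it satisfies
\[
\|\phi(t)-1\|_{H^N}\le CE_0,\qquad \phi(t,x)\ge\tfrac12 .
\]
\end{theorem}

The second result describes the behavior of these solutions for large time.

\begin{theorem}[time-asymptotic behavior]\label{thm.scatter}
There is an absolute constant $a_0>0$ such that, for each solution given by
Theorem \ref{thm.global}, there exists $v_\infty\in H^N$ with
\[
\|\phi(t)-1\|_{W^{1,\infty}}
+\big\|\phi(t)-1-e^{-int\om(D)}v_\infty\big\|_{H^N}\le CE_0(1+t)^{-a_0},
\qquad t\ge0.
\]
\end{theorem}

In particular, a small localized disturbance never produces a solitary
porosity wave. The same proof applies to the Benjamin-Bona-Mahony (BBM)
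equation
\begin{equation}\label{bbm}
\pa_tv-\Delta\pa_tv+\pa_z\big(v+G(v)\big)=0,\qquad x\in\R^3,
\end{equation}
including the quadratic case $G(v)=v^2$.

\begin{theorem}[BBM equation]\label{thm.bbm}
Let $G$ be real analytic near $0$, with $G(0)=G'(0)=0$. Then Theorems
\ref{thm.global} and \ref{thm.scatter} hold for \eqref{bbm}, with $v$ in place
of $\phi-1$ and with $n=1$.
\end{theorem}

\begin{remark}
Smallness in $H^N$ alone does not imply scattering. Let $\Psi>0$ be the ground
state of $\Delta\Psi-\Psi+\Psi^2=0$. For $G(v)=v^2$ and $c>1$, the solitary wave
$(c-1)\Psi\big(\sqrt{1-1/c}\,(y,z-ct)\big)$ solves \eqref{bbm}, and its $H^N$
norm is $O((c-1)^{1/4})$ as $c\to1$. We do not claim that our weight,
regularity or decay rate is optimal: $N$ is large and $a_0$ is small. Large
data and the two-dimensional problem are not treated.
\end{remark}

There are three difficulties. The nonlinearity is quadratic, while linear waves
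in general decay only like $t^{-1}$, because $\om$ vanishes on the plane
$\xi_z=0$. The dispersion degenerates at low frequencies, where the small
solitary waves live. It also degenerates at high frequencies, where the group
velocity is $O(|\xi|^{-2})$ and dispersive estimates lose derivatives.

We avoid proving an integrable decay rate. Instead we show that, on a time
interval of length $T$, the quadratic interaction of three $L^2$ waves is
bounded up to a factor $T^{2\eps}$, provided each wave has a definite angular
momentum about the vertical axis (Lemma \ref{lem.tri}). Any power gain in time
is then sufficient. We obtain one by comparing the solution at time $T$ with
the free waves issued from it at two much earlier times. The loss of
derivatives is compensated by a small smoothing effect at top order (Lemma
\ref{lem.hl}).

\subsection{Background and related literature}
Equation \eqref{magma} is a reduction of the two-phase models of McKenzie
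\cite{Mc} and of Scott and Stevenson \cite{ScSt}. In one dimension, Simpson,
Spiegelman and Weinstein \cite{SSW} proved local well-posedness, and they used
conservation laws to obtain global solutions for certain ranges of $(n,m)$.
Simpson and Weinstein \cite{SW} proved the asymptotic stability of small
one-dimensional solitary waves. The closest earlier work is that of Ambrose,
Simpson, Wright and Yang \cite{ASWY}. For $m=0$ and dimensions two and higher,
they constructed solitary waves and proved local well-posedness, with a
continuation criterion in terms of $\|\phi-1\|_{H^s}+\|1/\phi\|_{L^\infty}$.

For the BBM equation in several dimensions, scattering with nonlinearities of
higher degree was studied by Biler, Dziuba\'nski and Hebisch \cite{BDH}. On the
line, the quartic and quintic cases were treated by Morgan \cite{Mo} and by
Chen and Zhang \cite{CZ}. The long-wave limit of both \eqref{magma} and
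\eqref{bbm} is the Zakharov-Kuznetsov equation. For that equation, Herr and
Kinoshita \cite{HK} proved small-data scattering in dimensions five and higher,
and in dimension four under a symmetry assumption. Segata \cite{Se} solved the
final-state problem in dimension three.

Several of our tools are borrowed. The space-time norms are those of Bourgain
\cite{Bo}. The use of angular regularity to improve Strichartz estimates
follows Tao \cite{Tao1} and Sterbenz and Rodnianski \cite{St}, and we combine
it with local smoothing as in \cite{KPV}. Angular regularity is used in
convolution estimates in \cite{HKO}, and axial symmetry is used for an
anisotropic dispersion relation in \cite{GPW}. Writing a symbol as a
combination of the phase and its gradient is part of the method of space-time
resonances \cite{GMS,GNT,PS}. Finally, the pairing of a low-order decay
estimate which loses derivatives with a separate top-order bound is classical
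\cite{KP}; for equations of regularity-loss type see \cite{HoKa,DRZ}.

\subsection{Notations and arrangement of the paper}
We write $A\lesssim B$ if $A\le CB$. Implicit constants may depend on the
equation, on $N$, and on a number $\eps\in(0,1/100]$ to be chosen last. When
$C$ occurs in an \emph{exponent}, it is an absolute constant, independent of
$N$ and $\eps$. We always assume $N\ge560$. Set
\[
S(t)=e^{-it\om(D)},\qquad J=(1-\Delta)^{-1},\qquad V=\pa_{\xi_z}\om .
\]
Then $J\pa_z=i\om(D)$, all derivatives of $\om$ are bounded, and
\begin{equation}\label{V}
V(\xi)=\frac{\jb{\xi}^2-2\xi_z^2}{\jb{\xi}^4},\qquad
\frac{|\xi|^2}{\jb{\xi}^2}\le1-V(\xi)\le\frac{3|\xi|^2}{\jb{\xi}^2}.
\end{equation}

\smallskip\noindent\emph{Frequency weights.}
Let $\|g\|_Z=\|\rho\hat g\|_{L^2}$ and $\|g\|_{Z_*}=\|\rho_*\hat g\|_{L^2}$,
where
\[
\rho=\max\{1,|\xi_z|^{-1/3}\}\max\{1,|\xi|^{-1/4}\},\qquad
\rho_*=\max\{|\xi|^{-9/16},|\xi|^{20}\}.
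\]
One has
\begin{equation}\label{rho}
|\rho\om|\lesssim\jb{\xi}^{-1},\qquad \|Jg\|_Z\lesssim\|g\|_{L^1},\qquad
\|g\|_Z\lesssim\|\jb{x}^2g\|_{L^2}.
\end{equation}
Since $\rho\ge|\xi|^{-7/12}$ and $20/N\le1/28$, one also has
\begin{equation}\label{interp}
\rho_*\lesssim\rho^{1-20/N}\big(\jb{\xi}^N\big)^{20/N}.
\end{equation}

\smallskip\noindent\emph{Angular modes.}
A function is called a \emph{mode} if, for some $l\in\mathbb Z$, rotating $y$
by any angle $\varphi$ multiplies it by $e^{il\varphi}$. If $g$ is a mode, then
$|g|$, $|\hat g|$ and $|\na\hat g|$ are axisymmetric. Every function is a sum
of modes, $g=\sum_lg_l$. For a rotation-invariant norm $\CH$, in space or in
space-time, we put $\|g\|_{\ell^1\CH}=\sum_l\|g_l\|_\CH$. A multilinear map
which commutes with rotations sends modes to a mode. Hence an estimate for such
a map which holds uniformly for modes also holds for the $\ell^1$ norms.

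\smallskip\noindent\emph{Space-time norms.}
Let $T\ge1$ and $b=\frac12+\eps$, and let $\CH$ be one of $H^s$, $Z$, $Z_*$.
Define
\[
\|u\|_{X(\CH)}=\|S(-Ts)u(Ts)\|_{H^b_s(\R;\CH)},\quad
\|F\|_{Y(\CH)}=T\|S(-Ts)F(Ts)\|_{H^{-b}_s(\R;\CH)}.
\]
We omit $\CH$ when it is $L^2$. The space $Y$ is dual to $X$ for the
$L^2_{t,x}$ pairing. If $\tilde u$ is the space-time Fourier transform, then
\begin{equation}\label{k}
\|u\|_X^2\sim\int\frac{|\tilde u(\tau,\xi)|^2}{k(\tau+\om(\xi))}\,d\tau d\xi,
\qquad k(\theta)=T\jb{T\theta}^{-2b}\le\min\{T,|\theta|^{-1}\}.
\end{equation}
We call $\tau+\om(\xi)$ the modulation. Since $\|k\|_{L^1}\lesssim1$, each
$u\in X(\CH)$ is a superposition
\begin{equation}\label{super}
u=\int e^{it\theta}S(t)g_\theta\,d\theta,\qquad
\int\|g_\theta\|_\CH\,d\theta\lesssim\|u\|_{X(\CH)}.
\end{equation}
Thus $X(\CH)\subset L^\infty_t\CH$ and $L^1_t\CH\subset Y(\CH)$, uniformly in
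$T$. Fix $\chi\in C_c^\infty((\frac12,3))$ equal to $1$ on $[1,2]$, and an even
$\zeta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. We write
\[
g^T(t)=\chi(t/T)S(t)g,\qquad\text{so that}\quad
\|g^T\|_{X(\CH)}\lesssim\|g\|_\CH .
\]

Section \ref{sec.lin} contains the linear estimates. In Section \ref{sec.non}
we prove the multilinear and a priori estimates and deduce global existence.
The asymptotic behavior is obtained in Section \ref{sec.asy}. Two auxiliary
lemmas are placed in Section \ref{sec.app}.

\section{Dispersive property of linearized solutions}\label{sec.lin}

The first lemma needs no spatial localization. Its constants do not depend on
the angular momentum.

\begin{lemma}\label{lem.str}
If $u$ is a mode with frequencies in $|\xi|\lesssim\la$, then
\begin{gather}
\||D_z|^{1/2}u\|_{L^2_{t,z}L^\infty_y}+\|u\|_{L^2_tL^\infty_x}
\lesssim T^\eps\jb{\la}^3\|u\|_X,\label{str1}\\
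\|u\|_{L^4_{t,x}}\lesssim T^\eps\jb{\la}^{3/2}\|u\|_X.\label{str2}
\end{gather}
Consequently, every mode satisfies
\begin{equation}\label{str3}
\||D_z|^{1/2}u\|_{L^2_{t,z}L^\infty_y}+\|u\|_{L^2_tW^{1,\infty}}
+\|u\|_{L^4_tW^{1,4}}\lesssim T^\eps\|u\|_{X(Z_*)}.
\end{equation}
\end{lemma}

\begin{proof}
First let $u=S(t)g$, where $\|g\|_{L^2}=1$ and $\hat g$ is supported in
$|\xi_z|\sim h$, $|\xi'|\sim r$, with $h,r\lesssim\la$. We claim that on any
time interval of length $O(T)$,
\begin{equation}\label{str.p1}
h^{1/2}\|u\|_{L^2_{t,z}L^\infty_y}\lesssim\jb{\la}^2(Thr^2)^\eps .
\end{equation}
If $Thr^2\le1$, this is Bernstein's inequality in $y$. Suppose $Thr^2\ge1$.

In a sector where the first component of $\xi'$ has a fixed sign and size
$\sim r$, the function $\om$ is monotone in that component, with derivative of
size $\gtrsim hr\jb{\la}^{-4}$. Take $\om$ as a new variable, apply
Plancherel's theorem in $(t,y_2,z)$, and integrate in $y_1$. The other sectors
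are treated in the same way. This gives, for $j\le2$ and $R>0$,
\begin{equation}\label{kato}
\iint\int_{|y|\le R}|\na_y^ju|^2\,dy\,dz\,dt\lesssim r^{2j}\frac{R\jb{\la}^4}{hr}.
\end{equation}
Since $|u|$ is radial in $y$, the one-dimensional Sobolev inequality yields
\[
\sup_{R\le|y|\le2R}|u|^2\lesssim
\frac1R\int_{R\le|y|\le2R}\big(|u||\na_yu|+R^{-1}|u|^2\big)dy .
\]
By \eqref{kato}, each dyadic shell with $R\ge1/r$ contributes
$O(\jb{\la}^4/h)$ to $\|u\|^2_{L^2_{t,z}L^\infty_y}$. So does the disc
$|y|\le1/r$, by \eqref{kato} and the rescaled embedding $H^2\subset L^\infty$.
By the same radial inequality and conservation of the $L^2$ norm, the whole
region $|y|\ge Thr$ contributes $O(1/h)$. Only $O(1+\log(Thr^2))$ shells lie in
between, so \eqref{str.p1} follows.

Bernstein's inequality in $z$ gives the same bound for $\|u\|_{L^2_tL^\infty_x}$.
Summing over dyadic $h,r\lesssim\la$ and using \eqref{super}, we obtain
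\eqref{str1} on intervals of length $O(T)$. It extends to $\R$ because the
$H^b$ norm is square summable over a uniform partition of unity. Next,
\eqref{str2} follows from
$\|u\|_{L^4}^2\le\|u\|_{L^2L^\infty}\|u\|_{L^\infty L^2}$. Dyadic summation
gives \eqref{str3}.
\end{proof}

We turn to waves which are initially localized at a scale $R\ge1$ much smaller
than $T$. Put
\[
\|g\|_{(R)}=\|g\|_Z+\|g\|_{H^N}+R^{-1}\||x|g\|_{L^2}+R^{-2}\||x|^2g\|_{L^2}.
\]
For $1\le\La\le R$, let $\Pi_\La$ be the multiplier
$\zeta(|\xi|/\La)(1-\zeta(\La\xi_z))$. Then
\begin{equation}\label{cut}
\|\Pi_\La g\|_{(R)}\lesssim\|g\|_{(R)},\qquad
\|(1-\Pi_\La)g\|_{Z_*}\lesssim\La^{-1/48}\|g\|_{(R)}.
\end{equation}
For the second bound, note that $\rho_*\le|\xi_z|^{1/48}\rho$ when $|\xi|\le1$.
When $|\xi|\ge1$, one has
$\rho_*\lesssim\min\{|\xi_z|^{1/6},|\xi|^{-1}\}(\rho+|\xi|^{40})$.

\begin{lemma}\label{lem.loc}
There are absolute constants $\ga,\de_1\in(0,\frac14)$ such that, with
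\[
R_0=T^{2\ga},\qquad R_1=T^{1-\ga},
\]
the following hold for every mode $g$.

\noindent(i) One can write $g=g'+g''$, where $g'$ and $g''$ are modes and
\[
\|g'\|_{Z_*}+\|(g'')^T\|_{L^1_tW^{1,\infty}}\lesssim T^{-\de_1}\|g\|_{(R_0)}.
\]
\noindent(ii) One has
$\|g^T\|_{L^4_tW^{1,4}}+\|g^T\|_{L^\infty_tW^{1,\infty}}
\lesssim T^{\eps-\de_1}\|g\|_{(R_1)}$.
\end{lemma}

\begin{proof}
In each part we normalize the norm of $g$ to be $1$.

(i) Write $\det\na^2\om=p(\xi)\jb{\xi}^{-18}$, where $p$ is an axisymmetric
polynomial of some degree $d$. It is not zero, since
$\na^2\om=-\frac12\mathrm{Id}$ at $\xi=(0,0,1)$. Take $\La=R_0$ and
\[
g''=\big(1-\zeta(\La^Kp(D))\big)\Pi_\La g .
\]
The set $\{|\xi|\le2\La,\ |p|\le2\La^{-K}\}$ has measure $O(\La^{2-K/d})$.
Moreover $\|\hat g\|_{L^\infty}\lesssim\|g\|_{L^1}\lesssim\La^2$, and
$\rho_*\lesssim\La^{20}$ on the support of $\Pi_\La$. With $K=48d$, these facts
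and \eqref{cut} give $\|g-g''\|_{Z_*}\lesssim\La^{-1/48}$.

On the support of the multiplier defining $g''$, we have
$|(\na^2\om)^{-1}|\lesssim\La^C$. The derivatives of order $j$ of this
multiplier are $O(\La^{Cj})$. Cut its support into $O(\La^C)$ balls of radius
$\sim\La^{-C}$, on each of which
$|\na\om(\xi)-\na\om(\eta)|\gtrsim\La^{-C}|\xi-\eta|$. Nondegenerate stationary
phase on each ball gives
\[
\|S(t)g''\|_{W^{1,\infty}}\lesssim\La^Ct^{-3/2}\|g\|_{L^1}.
\]
Hence $\|(g'')^T\|_{L^1W^{1,\infty}}\lesssim\La^{C}T^{-1/2}$. We fix $\ga$ so
small that this is $O(T^{-1/4})$.

(ii) Let $1\le\La\le R_1$, $\ka=T^{-\ga/3}$ and $t\sim T$. Fix $z$ and
$|\xi'|\le2\La$, put $c=z/t$, and consider
\[
\int e^{i(z\xi_z-t\om)}\,\widehat{\Pi_\La g}(\xi)\,d\xi_z .
\]
Split this integral by the cutoff $\zeta((V-c)/\ka)$. By \eqref{V},
\[
\jb{\xi}^4(V-c)=-c\,\xi_z^4-(1+2c\jb{\xi'}^2)\xi_z^2+\jb{\xi'}^2-c\jb{\xi'}^4 .
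\]
One of the first two coefficients has size $\gtrsim\La^{-2}$. By the Remez
inequality, the set of $|\xi_z|\le2\La$ with $|V-c|\le2\ka$ has measure
$O(\La(\ka\La^6)^{1/4})$. On this set we use the Cauchy-Schwarz inequality. In
the other part we integrate by parts once. Plancherel's theorem in $y$ then
gives
\[
\|(\Pi_\La g)^T\|_{L^\infty_{t,z}L^2_y}
\lesssim\La^{5/4}\ka^{1/8}+\La^{1/2}\frac{R_1}{T\ka^2}\lesssim\La^2T^{-\ga/24}.
\]
Now use
$\|u\|_{L^4}^2\le\|u\|_{L^2_{t,z}L^\infty_y}\|u\|_{L^\infty_{t,z}L^2_y}$,
\eqref{str1} and Bernstein's inequality. Both norms in (ii) of $(\Pi_\La g)^T$
are $O(T^\eps\La^CT^{-\ga/48})$. By \eqref{cut} and \eqref{str3}, those of the
remainder are $O(T^\eps\La^{-1/48})$. It remains to take for $\La$ a small power
of $T$.
\end{proof}

\section{Nonlinear Cauchy problem}\label{sec.non}

\subsection{Reformulation}
We first change the unknown so that every quadratic term carries the factor
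$\om(D)$. Let $w=\int_1^\phi s^{-m}ds$. Define analytic functions $A,F$ near
$w=0$ by
\[
A(w)=\log\phi,\qquad F'(w)=\phi^{m-n},\qquad F(0)=0 .
\]
Then $A(0)=0$ and $A'(0)=F'(0)=1$. Divide \eqref{magma} by $\phi^n$ and take
$nt$ as the new time variable. This gives
\begin{equation}\label{eq.w}
F'(w)w_t-\Delta w_t-n\na A(w)\cdot\na w_t+\pa_zA(w)=0,
\end{equation}
or equivalently
\[
\pa_t\Big[F(w)-\Delta w-\frac n2A'(w)|\na w|^2\Big]+\pa_zA(w)
=-\frac n2A''(w)w_t|\na w|^2=:\CC .
\]
The new unknown is
\begin{equation}\label{def.u}
u=w+J\Big[F(w)-w-\frac n2A'(w)|\na w|^2\Big].
\end{equation}

By Lemma \ref{lem.adm}, the map $\phi-1\mapsto u$ is invertible near $0$ in
$H^N$, and \eqref{eq.w} can be solved uniquely for $w_t$. Moreover $\phi-1$,
$w$, $A(w)$ and $w_t$ are \emph{admissible series} in $u$. These are convergent
series of multilinear maps which commute with rotations and obey the H\"older
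and Moser inequalities \eqref{A1} and \eqref{A2}. The linear term of $w_t$ is
$-i\om(D)u$. Write $A(w)=u+B(u,u)+B_3(u)$, where $B_3$ is at least cubic. For
small solutions, \eqref{magma} is then equivalent to
\begin{equation}\label{eq.u}
\pa_tu+i\om(D)u=\CN(u):=-iQ(u,u)+\CN_3(u),
\end{equation}
where, with constants $c_j$,
\begin{gather*}
Q=\om(D)B,\qquad
B(u_1,u_2)=c_0u_1u_2+J(c_1u_1u_2+c_2\na u_1\cdot\na u_2),\\
\CN_3=-i\om(D)B_3+J\CC,\qquad \CC(u)=c_3(i\om(D)u)\na u\cdot\na u+\CC_4(u).
\end{gather*}
Here $\CC_4$ is at least quartic. The symbol of $B$ at input frequencies
$\eta,\si$ is
\[
\beta(\eta,\si)=c_0+\frac{c_1-c_2\,\eta\cdot\si}{\jb{\eta+\si}^2}.
\]
Equation \eqref{bbm} is also of the form \eqref{eq.u}, with $u=v$, $\CC=0$ and
$c_1=c_2=0$.

The series $\CN$ is admissible and at least quadratic. Since $\CC$ is an
admissible series times $\na w\cdot\na w$, we get from \eqref{rho}, \eqref{A1}
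and \eqref{A2} that, for small $u$,
\begin{equation}\label{crude}
\|\CN(u)\|_{\ell^1(Z\cap H^{N+1})}\lesssim\|u\|_{\ell^1H^N}^2 .
\end{equation}
The same holds with $L^\infty_t$ inserted after $\ell^1$ on both sides.
Finally, for Hilbert norms $\sum_l\|g_l\|\lesssim\|g\|+\|(y\wedge\na_y)g\|$.
Using \eqref{A1} with the weight $(36+|x|^2)^{3/2}$, we find that the initial
value $u_0$ satisfies
\begin{equation}\label{data}
\|u_0\|_{\ell^1(Z\cap H^N)}+\|\jb{x}^3u_0\|_{\ell^1H^1}\lesssim E_0 .
\end{equation}

\subsection{A trilinear estimate}
For $\xi=\eta+\si$, write $\eta=\frac\xi2+\nu$ and $\si=\frac\xi2-\nu$, and set
\[
\Phi(\xi,\nu)=\om(\xi)-\om(\eta)-\om(\si).
\]
The next identity shows that $\Phi$ and $\na_\nu\Phi$ vanish together only where
the symbol $\om(\xi)$ does.

\begin{lemma}\label{lem.id}
Let $P=\jb{\eta}^2\jb{\si}^2\Phi$. Then
\begin{equation}\label{id}
\tfrac12\nu\cdot\na_\nu P-P
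=\om(\xi)\Big(|\nu|^4+\tfrac34|\xi|^2\big(1+\tfrac14|\xi|^2\big)\Big).
\end{equation}
In particular, if $|\eta|,|\si|\lesssim\la$, then
\begin{equation}\label{id2}
|\xi_z||\xi|^2\lesssim\jb{\la}^4|\nu\cdot\na_\nu\Phi|+\jb{\la}^5|\Phi|.
\end{equation}
\end{lemma}

\begin{proof}
Put $e=1+\frac14|\xi|^2$. Then $\jb{\eta}^2$ and $\jb{\si}^2$ equal
$e+|\nu|^2\pm\xi\cdot\nu$, and
\[
P=\om(\xi)\big[(e+|\nu|^2)^2-(\xi\cdot\nu)^2-\jb{\xi}^2(e+|\nu|^2)\big]
+2\nu_z\,\xi\cdot\nu .
\]
Thus $P=P_4+P_2+P_0$, with $P_j$ homogeneous of degree $j$ in $\nu$. Here
$P_4=\om(\xi)|\nu|^4$ and $P_0=-\frac34\om(\xi)|\xi|^2e$. The left side of
\eqref{id} equals $P_4-P_0$. Expanding it in terms of $\Phi$ gives \eqref{id2}.
\end{proof}

Given modes $u_1,u_2,u_3$ and a weight $\mathfrak w\ge0$, set
\[
I(\mathfrak w)=\int\mathfrak w\prod_{j=1}^3|\tilde u_j(\tau_j,\xi_j)|,
\qquad h_*=\max_j|\xi_{j,z}| .
\]
The integral is over $\sum\tau_j=0$, $\sum\xi_j=0$ and $\max|\xi_j|\sim\la$.
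Since $\om$ is odd, complex conjugation preserves the norm of $X$, so this form
controls the duality pairings below.

\begin{lemma}\label{lem.tri}
Let $\|u_j\|_X\le1$ for $j=1,2,3$.

\noindent(i) One has $I(h_*^{1/2})\lesssim T^{2\eps}\jb{\la}^6\la^{-1}$.

\noindent(ii) Suppose that $u_1$ has frequencies in $|\xi|\lesssim\ka$, where
$\ka\ll\la$. Suppose also that $|V(\xi_1)-V(\xi_j)|\ge\vartheta$ for $j=2,3$ on
the support of the integrand. Then
\[
I\Big(\Big(\frac{h_*}{\ka+h_*}\Big)^{1/2}\Big)
\lesssim(T\la^3)^{\eps/2}\jb{\la}^2(\vartheta\la)^{-1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Among three vectors with zero sum, at most one is
shorter than half the longest. Hence some index $j$ satisfies both
$|\xi_{j,z}|\ge h_*/2$ and $|\xi_j'|\ge\frac12\max_i|\xi_i'|$. For this index
$|\xi_j|\sim\la$, so in (ii) it is not $1$. By symmetry we may restrict to the
region where $j=3$ has this property. Put
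\[
\si=\xi_1,\qquad\eta=\xi_2,\qquad\xi=-\xi_3,\qquad r=|\xi'| .
\]
Then $\nu$ lies in the cylinder
$\Omega_\xi=\{|\nu'|\le2r,\ |\nu_z|\le2|\xi_z|\}$. The modulations $\theta_j$
satisfy $\sum\theta_j=-\Phi$. Let $\nu_\perp$ be the component of $\nu'$
orthogonal to $\xi'$, and define
\[
\Sigma=|\eta'\wedge\si'|=r|\nu_\perp|,\qquad
\varpi=\Sigma^{1-\eps}r^{2\eps}=r^{1+\eps}|\nu_\perp|^{1-\eps}.
\]

\emph{Step 2: a weighted Cauchy-Schwarz inequality.} Suppose that a set $E$ of
pairs $(\xi,\nu)$ and a function $M(\xi)>0$ satisfy
\begin{equation}\label{dens}
\int\mathbf 1_E\,\varpi^{-1}k_1(\Phi)\,d\nu\lesssim M(\xi)\|k_1\|_{L^1(\R)}
\quad\text{for all }k_1\ge0 .
\end{equation}
We claim that
\begin{equation}\label{CS}
I\big(\mathbf 1_E|\xi_z|^{1/2}M^{-1/2}\big)\lesssim(T\la^3)^{\eps/2}\jb{\la}^2 .
\end{equation}
Write $|\tilde u_j|=k(\theta_j)^{1/2}F_j(\theta_j,\xi_j)$. Each $F_j$ is
axisymmetric and $\|F_j\|_{L^2}\lesssim1$. The square of the left side of
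\eqref{CS} is at most
\[
\Big(\int F_3^2\,k(\theta_1)k(\theta_2)\frac{\mathbf 1_E}{M\varpi}\Big)
\Big(\int_{|\eta|,|\si|\lesssim\la}F_1^2F_2^2\,k(\theta_3)|\xi_z|\varpi\Big).
\]
In the first factor, fix $(\theta_3,\xi)$ and apply \eqref{dens} to a translate
of $k*k$. This factor is $O(1)$.

In the second factor, axisymmetry allows us to replace $k(\theta_3)\varpi$ by
its average over the angle $\varphi$ between $\eta'$ and $\si'$. In this average
$\theta_1,\theta_2,\om(\eta),\om(\si)$ and $\xi_z$ stay fixed. Since
$|\pa_\varphi r^2|=2\Sigma$, we have
\[
|\pa_\varphi\theta_3|=|\pa_\varphi\om(\xi)|=2\Sigma|\xi_z|\jb{\xi}^{-4},
\]
and $\theta_3$ is monotone on each half circle. Therefore
$\int\Sigma\,k(\theta_3)d\varphi\lesssim\jb{\la}^4/|\xi_z|$. Also
$\int k(\theta_3)d\varphi\lesssim T$. H\"older's inequality gives
\[
|\xi_z|\int\varpi\,k(\theta_3)\,d\varphi
\lesssim|\xi_z|\la^{2\eps}\big(\jb{\la}^4/|\xi_z|\big)^{1-\eps}T^\eps
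\lesssim(T\la^3)^\eps\jb{\la}^4 .
\]
This proves \eqref{CS}.

\emph{Step 3: proof of (i).} Let $E$ be the part of our region where
$|\Phi|\le c|\xi_z|\la^2\jb{\la}^{-5}$, with $c$ small. By \eqref{id2},
\[
|\nu\cdot\na_\nu\Phi|\gtrsim|\xi_z|\la^2\jb{\la}^{-4}\quad\text{on }E .
\]
Use polar coordinates $\nu=se$, $e\in\mathbb S^2$, and let $s(e)$ be the radius
at which the ray leaves $\Omega_\xi$. On each ray $\Phi$ is a rational function
of bounded degree, so it has a bounded number of intervals of monotonicity.
Changing variables from $s$ to $\Phi$, we bound the left side of \eqref{dens}
by a constant times
\[
\frac{\jb{\la}^4\|k_1\|_{L^1}}{|\xi_z|\la^2r^{1+\eps}}
\int_{\mathbb S^2}\frac{s(e)^{2+\eps}}{|e_\perp|^{1-\eps}}\,de
\ \sim\ \frac{\jb{\la}^4\|k_1\|_{L^1}}{|\xi_z|\la^2r^{1+\eps}}
\int_{\Omega_\xi}\frac{d\nu}{|\nu_\perp|^{1-\eps}}
\ \lesssim\ \frac{\jb{\la}^4}{\la^2}\|k_1\|_{L^1}.
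\]
So \eqref{CS} applies with $M=\jb{\la}^4\la^{-2}$, and the contribution of $E$
is acceptable.

Outside $E$ we have
$h_*^{1/2}\lesssim\jb{\la}^{5/2}\la^{-1}\sum_j|\theta_j|^{1/2}$. By \eqref{k},
$\||\theta_j|^{1/2}\tilde u_j\|_{L^2}\lesssim1$. The inverse Fourier transforms
of the other two functions $|\tilde u_i|$ are modes, and we estimate them in
$L^4$ by \eqref{str2}. This completes (i).

\emph{Step 4: proof of (ii).} Let $E$ be the set of frequencies in our region
which meet the support of the integrand. For fixed $\xi$ we have
$|\pa_{\si_z}\Phi|\ge\vartheta$ on $E$. Integrate first in $\si_z$, and then
over $|\si'|\lesssim\min\{r,\ka\}$, noting that $|\nu_\perp|=|\si_\perp|$. The
left side of \eqref{dens} is
$O(\vartheta^{-1}\min\{1,\ka/r\}\|k_1\|_{L^1})$. Since $r+|\xi_z|\sim\la$, we
may take $M=(\ka+|\xi_z|)/(\vartheta\la)$. Now \eqref{CS} gives (ii).
\end{proof}

\subsection{Estimates on the nonlinear terms}
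The basic bilinear estimate loses derivatives at high frequencies, but it loses
almost nothing in time.

\begin{lemma}\label{lem.bil}
For modes $u_1,u_2$,
\[
\|Q(u_1,u_2)\|_{Y(Z)}\lesssim T^{2\eps}\|u_1\|_{X(Z_*)}\|u_2\|_{X(Z_*)}.
\]
If the output is restricted to $|\xi_z|\le1/\La$, where $\La\ge1$, the bound
improves by the factor $\La^{-1/24}$.
\end{lemma}

\begin{proof}
Let the inputs have dyadic frequencies $\la'\le\la$. Let $v$ be a mode with
frequencies in $|\xi_z|\sim h$, $|\xi|\sim\mu$, where
$h\lesssim\mu\lesssim\la$. If all three functions have norm $1$ in $X$, then
\begin{equation}\label{dy}
|\jb{Q(u_1,u_2),v}|\lesssim\jb{\la}^2I(h)
\lesssim T^{2\eps}\jb{\la}^9(h\mu)^{1/2}\la^{-3/2}.
\end{equation}
Indeed, if $\mu\gtrsim\min\{\la,1\}$, use Lemma \ref{lem.tri}(i) and
$h\lesssim(hh_*)^{1/2}$. Otherwise use Lemma \ref{lem.tri}(ii), with $v$ as the
low-frequency function and $\ka=\mu$. In that case
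$\vartheta\sim\min\{\la,1\}^2$ by \eqref{V}, and
$h\lesssim(h\mu)^{1/2}(h_*/(\mu+h_*))^{1/2}$.

Now insert the weights. For $\la\le1$, the coefficient to be summed is
\[
h^{1/6}\mu^{1/4}\la^{-3/2}(\la\la')^{9/16}.
\]
Summation in $\mu$ and $\la'$ gives $h^{1/6}\la^{-1/8}$, and summation in
$\la\gtrsim h$ gives $h^{1/24}$. For $\la\ge1$, the weight $\la^{20}$ makes the
sum in $\mu$ and $\la'$ at most $C\min\{h,1\}^{1/6}\la^{-1}$. Both assertions
follow.
\end{proof}

A power of $T$ is gained when localized free waves take part.

\begin{lemma}\label{lem.gain}
There is an absolute constant $\de\in(0,\de_1]$ such that, for modes,
\begin{align}
\|Q(g^T,u)\|_{Y(Z)}&\lesssim T^{2\eps-\de}\|g\|_{(R_0)}\|u\|_{X(Z_*)},
\label{gain1}\\
\|Q(g_1^T,g_2^T)\|_{Y(Z)}&\lesssim T^{2\eps-\de}\|g_1\|_{(R_1)}\|g_2\|_{(R_1)}.
\label{gain2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{gain1}, split $g$ by Lemma \ref{lem.loc}(i). Apply Lemma
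\ref{lem.bil} to $g'$. Since $\rho\om$ is bounded, the other part is estimated
in $L^1_tZ$ by $\|(g'')^T\|_{L^1W^{1,\infty}}\|u\|_{L^\infty H^1}$.

For \eqref{gain2}, let $\|g_j\|_{(R_1)}=1$ and $1\le\La\le R_1$. By \eqref{cut}
and Lemma \ref{lem.bil}, we may replace $g_j$ by $\Pi_\La g_j$ and restrict the
output to $|\xi_z|\ge1/\La$. The error is $O(T^{2\eps}\La^{-1/48})$. We then
pair $\rho(D)Q$ with a mode $v$ such that $\|v\|_X=1$, and split $v$ at the
modulation $L=T^{-\de_1}$.

The part of $v$ with modulation larger than $L$ has $L^2_{t,x}$ norm
$O(L^{-1/2})$. By Lemma \ref{lem.loc}(ii),
$\|B(g_1^T,g_2^T)\|_{L^2_{t,x}}\lesssim T^{2\eps-2\de_1}$. So this part
contributes $O(T^{2\eps-\de_1})$.

Write the other part as $S(t)p(t)$, so that $\|S(t)\pa_tp\|_X\le L$. Its
contribution is a constant times
\[
\iiint\chi(t/T)^2e^{it\Phi}\rho(\xi)\om(\xi)\beta(\eta,\si)
\hat g_1(\eta)\hat g_2(\si)\overline{\hat p(t,\xi)}\,d\nu\,d\xi\,dt .
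\]
Here $|\xi|\ge1/\La$ and $|\eta|,|\si|\le2\La$. By \eqref{id},
\[
\rho(\xi)\om(\xi)\beta=\alpha_0\Phi+\alpha_1\cdot\na_\nu\Phi,\qquad
|\alpha_0|+|\alpha_1|+|\na_\nu\alpha_1|\lesssim\La^C .
\]
In the first term we integrate by parts in $t$, which produces a factor
$T^{-1}$ or $L$. In the second we integrate by parts in $\nu$. This produces a
factor $t^{-1}$, which we absorb in the time cutoff, and at most one derivative
of a $\hat g_j$. The function $|\na\hat g_j|$ is axisymmetric, with $L^2$ norm
$O(R_1)$. Hence Lemma \ref{lem.tri}(i) applies to all the resulting terms.
Since $h_*\ge1/\La$, their sum is
\[
O\big(T^{2\eps}\La^C(T^{-\de_1}+T^{-\ga})\big).
\]
Taking for $\La$ a small power of $T$ proves \eqref{gain2}.
\end{proof}

The next lemma provides the smoothing needed at top order. It uses the equation
satisfied by the low-frequency factor. Let $P_\la$, $\la\ge1$ dyadic, be
inhomogeneous Littlewood-Paley projections, and let
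$P_{\le\ka}=\sum_{\la\le\ka}P_\la$.

\begin{lemma}\label{lem.hl}
There is an absolute constant $\de_2>0$ with the following property. Let
$u_1,u_2$ be modes, and suppose that
$(\pa_t+i\om(D))u_1=\om(D)q_1+q_2$. For large $\la$ and $\ka=\la^{\de_2}$,
\begin{multline*}
\|Q(P_{\le\ka}u_1,P_\la u_2)\|_Y\\
\lesssim T^\eps\la^{-1/30}
\big(\|u_1\|_{X(Z)}+\|q_1\|_{L^1_tL^\infty_x}+\|q_2\|_{L^1_tL^2_x}\big)
\|P_\la u_2\|_X .
\end{multline*}
\end{lemma}

\begin{proof}
Normalize the last two factors to be $1$. Put $W=P_\la u_2$, and test against a
mode $v$ with $\|v\|_X=1$ and frequencies $|\xi|\sim\la$. At these frequencies
$\beta=O(1)$, and
\[
\|Q(U,W)\|_{L^2}\lesssim\la^{-1}\|U\|_{W^{1,\infty}}\|W\|_{L^2}
\]
whenever $U$ has frequencies $O(\ka)$. Set $h_0=\la^{-9/5}$ and
$\tau_0=\la^{-19/10}$. Decompose $P_{\le\ka}u_1=U_1+U_2+U_3$, where
\[
U_1=\zeta(D_z/h_0)P_{\le\ka}u_1,\qquad
U_3=\zeta(D_t/\tau_0)\big(1-\zeta(D_z/h_0)\big)P_{\le\ka}u_1 .
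\]

For $U_1$ we have $\|U_1\|_X\lesssim h_0^{1/3}=\la^{-3/5}$. On its Fourier
support $V\gtrsim\ka^{-2}$, whereas $|V|\lesssim\la^{-2}$ for $W$ and $v$. Also
$|\om(\xi)|\lesssim\la^{-1}(h_*/(\ka+h_*))^{1/2}$. Lemma \ref{lem.tri}(ii) with
$\vartheta\sim\ka^{-2}$ bounds this contribution by
\[
C(T\la^3)^{\eps/2}\ka\la^{1/2}\la^{-3/5}\lesssim T^\eps\ka\la^{-1/20}.
\]

The time frequencies of $U_2$ have size at least $\tau_0$. The spatial
frequencies $\xi,\eta$ of $v,W$ differ by $O(\ka)$, so
$|\om(\xi)-\om(\eta)|\lesssim\ka\la^{-2}\ll\tau_0$. Thus one of $v,W$ has
modulation of size at least $\tau_0/4$. We put that factor in $L^2_{t,x}$, the
other in $L^\infty_tL^2_x$, and $U_2$ in $L^2_tW^{1,\infty}$. The cutoffs
defining $U_2$ are bounded on the last space, so \eqref{str1} gives the bound
\[
C\la^{-1}\tau_0^{-1/2}T^\eps\ka^4=CT^\eps\ka^4\la^{-1/20}.
\]

On the Fourier support of $U_3$ we have
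$|\om(\si)|\gtrsim h_0\ka^{-2}\gg\tau_0$. There the equation gives
\[
\tilde u_1=\frac{\om\tilde q_1+\tilde q_2}{i(\tau+\om)}.
\]
Decompose smoothly into the regions $|\si_z|\sim h$, $h_0\lesssim h\lesssim\ka$.
In the variables $(\tau/\tau_0,\si',\si_z/h)$, the localized multipliers
$\om/(\tau+\om)$ and $h/(\tau+\om)$ have supports of measure $O(\ka^2)$, and
their derivatives up to order five are $O(\ka^C)$. So their kernels have $L^1$
norms $O(\ka^C)$. For $q_2$ we also use Bernstein's inequality from $L^2$ to
$L^\infty$, with constant $O(\ka h^{1/2})$. Summation in $h$ yields
\[
\|U_3\|_{L^1_tW^{1,\infty}}\lesssim\ka^C(\log\la+h_0^{-1/2})\lesssim\ka^C\la^{9/10}.
\]
This contribution is therefore $O(\ka^C\la^{-1/10})$. It remains to choose
$\de_2$ so small that all the powers of $\ka$ above are at most $\la^{1/60}$.
\end{proof}

\begin{lemma}\label{lem.cubic}
If $\|u\|_{\ell^1X(Z)}+\|u\|_{\ell^1X(H^N)}\le E$ and $E$ is small, then
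\begin{align}
\|\CN_3(u)\|_{\ell^1L^1_tH^{N+1}}&\lesssim T^{2\eps}E^3,\label{cub1}\\
\|\CN_3(u)\|_{\ell^1Y(Z)}&\lesssim T^{2\eps}E\,\|u\|^2_{\ell^1L^4_tW^{1,4}}.
\label{cub2}
\end{align}
\end{lemma}

\begin{proof}
We estimate each multilinear term on modes. Factors which are not mentioned are
put in $L^\infty_tW^{1,\infty}$, and the series converge because $E$ is small.
Note that $\|u\|_{\ell^1X(Z_*)}\lesssim E$ by \eqref{interp}.

For \eqref{cub1}, estimate $B_3$ in $H^N$ and $\CC$ in $H^{N-1}$ by \eqref{A2}
and Moser's inequality. Put two of the low-order factors in $L^2_tW^{1,\infty}$
and use \eqref{str3}.

We turn to \eqref{cub2}. Let $v$ be a mode with $\|v\|_X=1$. By \eqref{rho} and
\eqref{str2}, $\|\jb{D}^{-1}\rho(D)\om(D)v\|_{L^4}\lesssim T^\eps$. Hence
\[
\|\om(D)B_3\|_{\ell^1Y(Z)}\lesssim T^\eps\|B_3\|_{\ell^1L^{4/3}W^{1,4/3}}
\lesssim T^\eps\|u\|^3_{\ell^1L^4W^{1,4}}.
\]
By \eqref{rho} again,
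\[
\|J\CC_4\|_{\ell^1L^1Z}\lesssim\|\CC_4\|_{\ell^1L^1_{t,x}}
\lesssim\|u\|^4_{\ell^1L^4W^{1,4}} .
\]
Both bounds suffice, in view of \eqref{str3}. In the cubic part of $\CC$ we put
$\na u\cdot\na u$ in $L^2_{t,x}$. It then remains to prove, for a mode $u$, that
\begin{equation}\label{cub3}
\|(\om(D)u)\,\rho(D)Jv\|_{L^2_{t,x}}\lesssim T^\eps\|u\|_{X(Z_*)}.
\end{equation}

Let $v_{h,\mu}$ be the part of $v$ with $|\xi_z|\sim h$ and $|\xi|\sim\mu$. We
claim that
\begin{equation}\label{cub4}
\|(\om(D)u)\,v_{h,\mu}\|_{L^2_{t,x}}
\lesssim T^\eps\min\{h^{1/2},\mu\}\|u\|_{X(Z_*)}.
\end{equation}
The bound with $h^{1/2}$ follows from \eqref{str3} and
$\|v_{h,\mu}\|_{L^\infty_{t,z}L^2_y}\lesssim h^{1/2}$. For the other bound we
may assume $\mu\ll1$. At frequencies $O(\mu)$ of $u$ we have $|\om|\lesssim\mu$,
and we use the $L^2_tL^\infty_x$ estimate. At a frequency $\la\gg\mu$,
integration in $\si_z$ and \eqref{V} give
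\[
\sup_{\tau,\xi}\int_{|\si|\sim\mu,\ |\xi-\si|\sim\la}
\boldsymbol\delta\big(\tau+\om(\si)+\om(\xi-\si)\big)\,d\si
\lesssim\frac{\mu^2}{\min\{\la,1\}^2},
\]
where $\boldsymbol\delta$ is the Dirac mass. By the Cauchy-Schwarz inequality,
a product of two normalized free waves at these frequencies has $L^2_{t,x}$ norm
$O(\mu/\min\{\la,1\})$. Since $|\om|\lesssim\min\{\la,1\}$ at frequency $\la$,
\eqref{super} and summation in $\la$ give \eqref{cub4}.

Finally, $\rho\jb{\mu}^{-2}\min\{h^{1/2},\mu\}$ is summable over dyadic
$h\lesssim\mu$. For $\mu\ge1$ this is clear, and for $\mu\le1$ it is
$O(h^{1/60}\mu^{1/20})$. This proves \eqref{cub3}.
\end{proof}

\subsection{Uniform-in-time a priori estimates}
Equation \eqref{eq.u} is an ordinary differential equation with analytic right
side near $0$ in $\ell^1H^N$. For small $E_0$, by \eqref{crude} and
\eqref{data}, the solution exists on $[0,1]$ and is $O(E_0)$ there in
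$\ell^1(Z\cap H^N)$. In this subsection $u$ is a solution on $[0,t_*]$,
$t_*\ge1$, and $f(t)=S(-t)u(t)$ is its profile. We first show that $f(t)$ is
localized at scale $t$.

\begin{lemma}\label{lem.ext}
If $\|u(t)\|_{\ell^1H^N}\lesssim E_0$ on $[0,t_*]$ and $E_0$ is small, then
\[
\||x|^jf(t)\|_{\ell^1L^2}\lesssim E_0t^j,\qquad j=1,2,\quad1\le t\le t_* .
\]
\end{lemma}

\begin{proof}
Fix $R\ge1$. For $t\le\min\{R,t_*\}$ put
\[
s(t,x)=\tfrac14(\jb{x}-R-Kt),\qquad\psi=(1+e^{-s})^{-1},\qquad
\mathcal E(t)=\|\psi u(t)\|_{\ell^1H^1}.
\]
By \eqref{A1}, $\om(D)$ is bounded on $H^1$ with the weight $e^{\jb{x}/4}$.
Hence, for a large constant $K$,
\[
\|e^{s(t)}S(t-t')g\|_{H^1}\le e^{-(t-t')}\|e^{s(t')}g\|_{H^1},\qquad t\ge t' .
\]
In Duhamel's formula, split
\[
u_0=\psi u_0+(1-\psi)u_0,\qquad \CN=\psi^2\CN+(1-\psi^2)\CN .
\]
For the first part of each we use that $S(t)$ is unitary on $H^1$. For the
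second we use the weighted bound, together with $\psi=e^s(1-\psi)$. This gives
\[
\mathcal E(t)\lesssim\mathcal E(0)+\int_0^t\Big(\|\psi^2\CN\|_{\ell^1H^1}
+e^{-(t-t')}\|\psi\CN\|_{\ell^1H^1}\Big)dt' .
\]
By \eqref{data}, $\mathcal E(0)\lesssim E_0R^{-3}$. Interpolation between $H^1$
and $H^5$ gives
$\|\psi u\|_{\ell^1W^{1,\infty}}\lesssim(E_0\mathcal E)^{1/2}$. Since
$|\na\log\psi|\le\frac14$, \eqref{A1} yields
\[
\|\psi\CN\|_{\ell^1H^1}\lesssim E_0\mathcal E,\qquad
\|\psi^2\CN\|_{\ell^1H^1}\lesssim E_0^{1/2}\mathcal E^{3/2}.
\]
So $\bar{\mathcal E}=\sup_{[0,t]}\mathcal E$ satisfies
\[
\bar{\mathcal E}\lesssim E_0R^{-3}+RE_0^{1/2}\bar{\mathcal E}^{3/2}
+E_0\bar{\mathcal E}.
\]
By continuity, $\bar{\mathcal E}\lesssim E_0R^{-3}$. Thus, for $1\le t\le t_*$
and every $R\ge t$, the $\ell^1L^2$ norm of $u(t)$ on $\jb{x}\ge(K+1)R$ is
$O(E_0R^{-3})$. Dyadic summation gives
$\|\jb{x}^ju(t)\|_{\ell^1L^2}\lesssim E_0t^j$ for $j\le2$. The same bound holds
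for $f$, because $\hat f=e^{it\om}\hat u$ and the derivatives of $\om$ are
bounded.
\end{proof}

We now fix the parameters. Recall that $\ga,\de,\de_2$ are absolute. Choose
\begin{equation}\label{par}
N\ge\max\Big\{560,\ \frac{80}{\ga},\ 20+\frac{22}{\de_2}\Big\},\qquad
a=\frac\de2,\qquad a_0=\frac{a}{80N+2}.
\end{equation}
For $T=2^j\le t_*$, $j\ge0$, let $I_T=[T,\min\{2T,t_*\}]$. Let $t^\flat$ be the
point of $I_T$ nearest to $t$, and set
\[
d_T(t)=\chi(t/T)S(t)\big(f(t^\flat)-f(T)\big),\qquad t\in\R .
\]
Measuring $d_T$ in the spaces with parameter $T$, define the time-weighted
functional
\[
\mathcal M(t_*)=\sup_{T\le t_*}\Big(T^a\|d_T\|_{\ell^1X(Z)}
+T^{a_0}\|d_T\|_{\ell^1X(H^N)}\Big).
\]

\begin{lemma}\label{lem.pri}
Let $\eps$ be small enough, and then let $E_0$ be small enough. If
$\mathcal M(t_*)\le E_0$, then $\mathcal M(t_*)\lesssim E_0^2$, with a constant
independent of $t_*$.
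\end{lemma}

\begin{proof}
Summing the increments of $f$, we obtain for $1\le R\le t\le t_*$
\begin{equation}\label{pri1}
\|f(t)\|_{\ell^1(Z\cap H^N)}\lesssim E_0,\qquad
\|f(t)-f(R)\|_{\ell^1Z}\lesssim E_0R^{-a}.
\end{equation}
By Lemma \ref{lem.ext}, $\sum_l\|f_l(R)\|_{(R)}\lesssim E_0$ as well. Fix $T$,
and put $U=f(T)^T+d_T$. Then $U=u$ on $I_T$, and $U$ is $O(E_0)$ in
$\ell^1X(Z)$ and in $\ell^1X(H^N)$. Moreover,
\[
d_T(t)=\chi(t/T)\int_T^tS(t-t')\mathbf 1_{I_T}(t')\CN(U(t'))\,dt' .
\]
For $\CH=Z$ and $\CH=H^{N+1/40}$, Lemma \ref{lem.duh} and \eqref{crude} give
\begin{equation}\label{pri2}
\|d_T\|_{\ell^1X(\CH)}\lesssim T^{10\eps}\|\CN(U)\|_{\ell^1Y(\CH)}+E_0^2T^{-1}.
\end{equation}

\emph{Low-order estimate.} Let $g_0=f(R_0)$, $g_1=f(R_1)$ and $W=U-g_1^T$. Put
$a_*=a(1-20/N)$. By \eqref{pri1} and \eqref{interp},
\begin{equation}\label{pri3}
\|W\|_{\ell^1X(Z_*)}\lesssim E_0R_1^{-a_*},\qquad
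\|(g_1-g_0)^T\|_{\ell^1X(Z_*)}\lesssim E_0R_0^{-a_*}.
\end{equation}
Since $Q$ is symmetric,
\[
Q(U,U)=Q(g_1^T,g_1^T)+2Q(g_0^T,W)+Q\big(2(g_1-g_0)^T+W,\,W\big).
\]
By Lemma \ref{lem.gain}, the first two terms are $O(E_0^2T^{2\eps-\de})$ in
$\ell^1Y(Z)$. By Lemma \ref{lem.bil}, the third is
$O(E_0^2T^{2\eps}(R_0R_1)^{-a_*})$. Now $R_0R_1=T^{1+\ga}$, and \eqref{par}
gives
\[
(1+\ga)a_*\ge a(1+\ga/2),\qquad \de\ge a(1+\ga/2).
\]
Next, Lemma \ref{lem.loc}(ii), \eqref{str3} and \eqref{pri3} imply
\[
\|U\|_{\ell^1L^4W^{1,4}}\lesssim E_0T^\eps\big(T^{-\de}+R_1^{-a_*}\big).
\]
We insert this in \eqref{cub2} and use $R_1\ge R_0$. Altogether, \eqref{pri2}
yields
\begin{equation}\label{low}
\|d_T\|_{\ell^1X(Z)}\lesssim E_0^2T^{C\eps-a(1+\ga/2)}.
\end{equation}

\emph{Top-order estimate.} We have $(\pa_t+i\om(D))U=\om(D)q_1+q_2$ on $\R$,
where
\[
q_1=-i\mathbf 1_{I_T}B(U,U),\qquad
q_2=\mathbf 1_{I_T}\CN_3(U)+T^{-1}\chi'(t/T)S(t)f(t^\flat).
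\]
By \eqref{str3} and \eqref{cub1},
\[
\|q_1\|_{\ell^1L^1L^\infty}+\|q_2\|_{\ell^1L^1L^2}\lesssim T^{2\eps}E_0 .
\]
Expand $Q(U,U)$ into the terms $Q(P_{\la'}U,P_\la U)$ with $\la'\le\la$. For
large $\la$, Lemma \ref{lem.hl} bounds the sum over $\la'\le\la^{\de_2}$ in
$\ell^1Y(H^{N+1/40})$ by $CT^{3\eps}E_0^2\la^{1/40-1/30}$. For the remaining
terms we have $\la'\gtrsim\la^{\de_2}$. Lemma \ref{lem.bil} and \eqref{par}
bound each of them by
\[
CT^{2\eps}E_0^2\la^{N+1}(\la\la')^{20-N}\lesssim T^{2\eps}E_0^2\la^{-1}.
\]
Both bounds are summable. With \eqref{cub1} and \eqref{pri2}, we conclude that
\begin{equation}\label{top}
\|d_T\|_{\ell^1X(H^{N+1/40})}\lesssim E_0^2T^{C\eps}.
\end{equation}

Since $Z\subset L^2$, interpolation between \eqref{low} and \eqref{top} gives
\[
\|d_T\|_{\ell^1X(H^N)}\lesssim E_0^2T^{C\eps-a/(40N+1)}=E_0^2T^{C\eps-2a_0}.
\]
The lemma follows once $C\eps\le\min\{a_0,a\ga/2\}$.
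\end{proof}

\subsection{Global existence}\mbox{}

\noindent{\bf Proof of Theorem \ref{thm.global}.}
On a compact interval of existence, $\CN(u)$ is $C^1$ in time with values in
$\ell^1(Z\cap H^N)$. In particular it belongs to $\ell^1L^2_t(Z\cap H^N)$. It
follows that each $d_T$ depends continuously on $t_*$ in the norms defining
$\mathcal M$, and it vanishes when $t_*=T$. So $\mathcal M$ is continuous and
$\mathcal M(1)=0$.

For small $E_0$, Lemma \ref{lem.pri} improves the bound $\mathcal M\le E_0$ to
$\mathcal M\le E_0/2$. Hence this bound holds as long as the solution exists. By
\eqref{pri1}, $u$ stays in a ball of radius $O(E_0)$ in $\ell^1H^N$, on which
the right side of \eqref{eq.u} is Lipschitz. Thus $u$ is global. Returning to
$\phi$ and to the original time, we obtain the stated solution. The lower bound
on $\phi$ follows from Sobolev embedding.

Any other solution in $C^1([0,\infty);1+H^N)$ with the same data gives a
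solution of \eqref{eq.u} in $H^N$ as long as it is small. Uniqueness follows
from that for ordinary differential equations. \qed

\section{Large-time asymptotic behavior}\label{sec.asy}

\noindent{\bf Proof of Theorem \ref{thm.scatter}.}
Since $\mathcal M\le E_0$ for all times, the oscillation of $f$ on $[T,2T]$ is
$O(E_0T^{-a_0})$ in $H^N$. Therefore $f(t)$ has a limit $v_\infty$ in $H^N$, and
\begin{equation}\label{asy1}
\|u(t)-S(t)v_\infty\|_{H^N}\lesssim E_0(1+t)^{-a_0}.
\end{equation}
On $[T,2T]$ write $u=g_1^T+W$, as in the proof of Lemma \ref{lem.pri}. Lemma
\ref{lem.loc}(ii) and \eqref{pri3} give
\begin{equation}\label{asy2}
\|u(t)\|_{W^{1,\infty}}\lesssim E_0\big(T^{\eps-\de}+T^{-(1-\ga)a_*}\big)
\lesssim E_0(1+t)^{-a_0}.
\end{equation}
The difference $\phi-1-u$ is an admissible series in $u$ which is at least
quadratic. By \eqref{A2},
\[
\|\phi-1-u\|_{H^N}\lesssim\|u\|_{W^{1,\infty}}\|u\|_{H^N}
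\lesssim E_0^2(1+t)^{-a_0}.
\]
Combining this with \eqref{asy1} and \eqref{asy2}, and undoing the change of
time, proves the theorem. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm.bbm}.}
The preceding arguments use only the form \eqref{eq.u} of the equation and the
bound \eqref{data}. Both hold for \eqref{bbm} with $u=v$. \qed

\section{Appendix}\label{sec.app}

We first justify the expansions used in the reformulation. Let $M$ be a
$j$-linear map which commutes with rotations about the vertical axis. We call
it \emph{admissible with constant $K$} if
\begin{align}
\|\psi_1\cdots\psi_jM(u_1,\dots,u_j)\|_{W^{1,p}}
&\le K\prod_i\|\psi_iu_i\|_{W^{1,p_i}},\label{A1}\\
\|M(u_1,\dots,u_j)\|_{H^N}
&\le K\sum_i\|u_i\|_{H^N}\prod_{i'\ne i}\|u_{i'}\|_{W^{1,\infty}}.\label{A2}
\end{align}
In \eqref{A1}, the exponents range over $[1,\infty]$ subject to
$1/p=\sum1/p_i$, and the $\psi_i$ are any positive weights with
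$\sum|\na\log\psi_i|\le\frac12$. A series $\sum_{j\ge1}M_j(u,\dots,u)$ is
\emph{admissible} if, for some $K$, each $M_j$ is admissible with constant
$K^j$. Such a series defines an analytic map near $0$ in $H^N$ and in
$\ell^1H^N$.

\begin{lemma}\label{lem.adm}
The operators $J$ and $J\pa_z$ are admissible. Sums, products and compositions
of admissible series are admissible. The map $\phi-1\mapsto u$ defined by
\eqref{def.u} is an admissible series, and so is its inverse. For small $w$,
equation \eqref{eq.w} has a unique solution $w_t\in H^N$, which is an admissible
series in $w$.
\end{lemma}

\begin{proof}
The kernel $e^{-|x|}/(4\pi|x|)$ of $J$ and its gradient are integrable against
$e^{|x|/2}$. Hence $\|\psi Jg\|_{W^{1,p}}\lesssim\|\psi g\|_{L^p}$ whenever
$|\na\log\psi|\le\frac12$. This shows that $J$ and $J\pa_z$ are admissible. By
the inequalities of H\"older and Moser, the maps
\[
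u_1\cdots u_j,\qquad J(u_1\cdots u_{j-2}\na u_{j-1}\cdot\na u_j)
\]
are admissible with constants $K^j$, for some $K$.

By definition, a composition of admissible multilinear maps is admissible, and
the constants multiply. The constants of a sum, product or composition of series
are therefore dominated by the Taylor coefficients of the same operation on
their scalar majorants. This proves the second assertion, and also the
admissibility of $\phi-1\mapsto u$.

The linear part of this map is the identity. Its formal inverse is dominated by
the solution $\mathsf w(s)$ of
\[
\mathsf w=s+\sum_{j\ge2}(K\mathsf w)^j,\qquad \mathsf w(0)=0,
\]
which is analytic at $0$. Finally, \eqref{eq.w} reads
\[
w_t+J\big[(F'(w)-1)w_t-n\na A(w)\cdot\na w_t\big]=-J\pa_zA(w).
\]
For small $w$ this is solved by a Neumann series. It is dominated by
$\mathsf k(s)/(1-\mathsf k(s))$, where $\mathsf k(s)=\sum_{j\ge1}(Ks)^j$ and $K$
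is large enough.
\end{proof}

The last lemma is the inhomogeneous linear estimate in $X$.

\begin{lemma}\label{lem.duh}
Let $F$ be supported in $T/2\le t\le3T$, and let $I\subset[T,2T]$ be an
interval. Then
\[
\Big\|\chi(t/T)\int_T^tS(t-t')\mathbf 1_I(t')F(t')\,dt'\Big\|_{X(\CH)}
\lesssim T^{10\eps}\|F\|_{Y(\CH)}+T^{-1}\|F\|_{L^\infty_t\CH}.
\]
\end{lemma}

\begin{proof}
Put $G(s)=TS(-Ts)F(Ts)$. We use two standard facts, valid for $\frac12<b<1$.
First,
\[
\Big\|\chi(s)\int_1^sG\Big\|_{H^b}\lesssim\|G\|_{H^{b-1}};
\]
see \cite[Section 2.6]{Tao2}. Second, multiplication by the indicator function
of an interval is bounded on $H^{b-1}(\R)$, uniformly in the interval. So the
left side is $O(\|G\|_{H^{b-1}})$. Splitting the frequencies of $G$ at $T^5$
gives
\[
\|G\|_{H^{b-1}}\lesssim T^{10\eps}\|G\|_{H^{-b}}+T^{5(b-1)}\|G\|_{L^2}.
\]
Since $\|G\|_{L^2}\lesssim T\|F\|_{L^\infty_t\CH}$ and $5(b-1)\le-2$, the lemma
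follows.
\end{proof}

\end{document}
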